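\documentclass[]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}

\newcommand{\rd}{\,\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\bu{{\bf u}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bb{{\bf b}}
\def\supp{\textnormal{supp}\,}
\def\ini{\textnormal{in}}

\begin{document}

\title{Confinement of radially-symmetric solutions to 2D aggregation-diffusion equations by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shu's theorem that radially-symmetric solutions to 2D aggregation-diffusion equations with weak attraction have a uniformly bounded log-moment. The proof gives more: the support stays in a fixed disk for all time, and the sub-critical condition on the initial energy can be dropped. We first bound the attraction between two concentric circles from below by one integration by parts. Then we compare the truncated log-moments of the solution with an explicit barrier. The gradient flow structure, Steiner symmetrization and the local clustering curve are not used.
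\end{abstract}

\section{Introduction}

This paper concerns the confinement of mass for the aggregation-diffusion equation
\begin{equation}\label{eq0}
\partial_t \rho + \nabla\cdot(\rho \bu) = \Delta (\rho^m),\quad \bu = -\nabla W*\rho,\quad m>1,
\end{equation}
for a density $\rho(t,\bx)$, $t\ge0$, $\bx\in\mathbb{R}^2$. The potential $W$ is an increasing function of $|\bx|$, so the drift $\bu$ draws the mass together while the degenerate diffusion spreads it out. Such equations model swarming and chemotaxis; see the survey \cite{CCY}. Formally, \eqref{eq0} is the 2-Wasserstein gradient flow of
\begin{equation}
E[\rho] = \frac{1}{m-1}\int \rho^m \rd{\bx} + \frac{1}{2}\int (W*\rho)\,\rho\rd{\bx}.
\end{equation}

Under suitable hypotheses, steady states exist \cite{Bed}, are radially-decreasing up to translation \cite{CHVY}, and are unique when $m\ge2$ \cite{DYY}. Convergence towards them is known in fewer cases. These include Newtonian attraction and its regularizations for radial data \cite{KY}, 2D Newtonian attraction for general data \cite{CHVY}, and some classes of potentials in 1D \cite{S1D,Deng}. The main obstacle is \emph{tightness}: one has to show that no mass is lost to infinity as $t\to\infty$. If $W$ is bounded at infinity, an upper bound on $E$ does not exclude such a loss.

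Shu \cite{S2D} proved tightness for radially-symmetric solutions in 2D, for a class of potentials which allows $W'(r)$ to decay like $r^{-\alpha}$ with $\alpha<3$. His result is the estimate
\begin{equation}\label{logmoment}
\sup_{t\ge0}\int \rho(t,\bx)\ln(1+|\bx|)\rd{\bx}<\infty.
\end{equation}
His proof, the only one we are aware of, has three parts:
\begin{itemize}
\item The \emph{essentially radially contractive} (ERC) property says that the attraction between two large circles does not increase a logarithmic moment. It is proved for power laws and then extended by comparison and perturbation. It reduces \eqref{logmoment} to the integrability in time of the mass in an annulus.
\item The sub-critical energy condition keeps some mass near the origin. Two continuous Steiner symmetrization curves then control the `sharp' level sets of $\rho$ by the energy dissipation.
\item A local clustering curve controls the remaining level sets.
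\end{itemize}

We keep the logarithmic test functions and the idea of the ERC property from \cite{S2D}. Instead of following one moment, however, we follow the whole family
\begin{equation}\label{Phi}
\Phi(t,\sigma):=\int\phi_\sigma(\bx)\rho(t,\bx)\rd{\bx},\quad \phi_\sigma(\bx):=\max\{\ln|\bx|-\sigma,0\},\quad \sigma\in\mathbb{R}.
\end{equation}
Two observations then give the proof:
\begin{itemize}
\item The attraction between two circles is given by an exact formula, valid for every $W$, see \eqref{identity}. It yields the ERC property with a positive lower bound. The distant mass therefore contracts under its own attraction, and no mass near the origin is needed.
\item Since $\partial_\sigma^2\Phi$ is a multiple of $\rho$, the function $\Phi$ solves a degenerate parabolic equation in $(t,\sigma)$. Where $\Phi$ touches a barrier from below, the density is bounded by the second derivative of the barrier. At radius $L$ this bounds the diffusion by a term of order $L^{-2m}$, against an attraction of order $L^{-\alpha-1}$. This one observation replaces all the energy dissipation estimates.
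\end{itemize}

Both ingredients have predecessors. The integration by parts behind \eqref{identity} is the one used for power laws in \cite[Proposition 2.3]{S2D}. The quantity $\Phi+\sigma$ is the logarithmic potential of $\rho$ at radius $e^\sigma$. Passing to the potential is a classical device for nonlinear diffusion: see Pierre \cite{Pie}, the dual porous medium equation of \cite{BHV}, and the comparison of potentials in \cite{KM}. For \eqref{eq0}, Kim and Yao \cite{KY} used a maximum principle for the mass function, which corresponds to $\partial_\sigma\Phi$, when $W$ is subharmonic; the potentials considered here need not be subharmonic. A uniform bound on the support was recently obtained by Deng \cite{Deng} in 1D, for $m>2$ and smooth potentials that grow at infinity.

In Section 2 we state the main result (Theorem \ref{thm1}) and deduce it from two intermediate results. Section 3 proves the lower bound on the attraction, and Section 4 derives the equation for $\Phi$. The only external result used is the local continuity of bounded weak solutions (Lemma \ref{lem_cont}).

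\section{The main result}

Radial functions are also written as functions of the radius, as in $W(r)$ and $\rho(t,r)$.

\subsection{Assumptions}\label{sec_assu}

We work under the first four assumptions of \cite{S2D}:
\begin{itemize}
\item {\bf (A1)} $W=W(r)$ is radial, and there are $1<\alpha<3$ and $A>0$ such that
\begin{equation}\label{A1}
W'(r)>0,\quad -\alpha \le \frac{rW''(r)}{W'(r)} \le A,\quad \forall r>0.
\end{equation}
\item {\bf (A2)} $rW'(r)$ is bounded on $(0,\infty)$.
\item {\bf (A3)} $2m>\alpha+1$.
\item {\bf (A4)} The initial density $\rho_{\ini}\ge0$ is radial and bounded, has mass $1$, and vanishes outside a disk $\{|\bx|\le R_{\ini}\}$.
\end{itemize}

Some remarks are in order:
\begin{itemize}
\item The fifth assumption of \cite{S2D}, $E[\rho_{\ini}]<\frac12\lim_{r\to\infty}W(r)$, is not needed.
\item By \eqref{A1}, $W'$ is locally Lipschitz on $(0,\infty)$. This is our only use of $A$. Also, $r^\alpha W'(r)$ is non-decreasing, so that
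\begin{equation}\label{Wlower}
\frac{W'(r)}{r}\ge W'(1)\,r^{-k},\quad \forall r\ge1,\qquad\text{where } k:=\alpha+1.
\end{equation}
\item {\bf (A2)} serves only to make $\bu$ bounded and continuous in time.
\item As in \cite{S2D}, we take the global radially-symmetric solution as given. A \emph{solution} means a weak solution in the usual sense: $\rho\in C([0,\infty);L^1(\mathbb{R}^2))$ is non-negative and bounded on $[0,T]\times\mathbb{R}^2$ for each $T$, $\rho^m\in L^2_{\rm loc}((0,\infty);H^1_{\rm loc}(\mathbb{R}^2))$, $\rho(0,\cdot)=\rho_{\ini}$, each $\rho(t,\cdot)$ is radial with mass $1$, and \eqref{eq0} holds in distributions. The theorem applies to every such $\rho$.
\end{itemize}

\subsection{The main result}

\begin{theorem}\label{thm1}
Assume {\bf (A1)}-{\bf (A4)}. There is a constant $L_0$, depending only on $m$, $\alpha$ and $W'(1)$, such that every solution to \eqref{eq0} satisfies
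\begin{equation}
\supp\rho(t,\cdot)\subset\{|\bx|\le L\},\quad \forall t\ge0,\qquad L:=\max\{L_0,\,eR_{\ini}\}.
\end{equation}
In particular,
\begin{equation}
\int \rho(t,\bx)\ln(1+|\bx|)\rd{\bx}\le\ln(1+L),\quad\forall t\ge0.
\end{equation}
\end{theorem}

The last estimate gives \cite[Theorem 2.1]{S2D}. We prove the theorem now, using Corollary \ref{cor_J} and Proposition \ref{prop_Phi}, which are stated in the next two subsections. Besides $\Phi$, the proof involves the mass outside the radius $e^\sigma$ and the contribution of the attraction:
\begin{equation}\label{MJ}
M(t,\sigma):=\int_{|\bx|>e^\sigma}\rho(t,\bx)\rd{\bx}\in[0,1],\qquad
J(t,\sigma):=-\int\nabla\phi_\sigma\cdot\bu\,\rho\rd{\bx}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]

{\bf STEP 1}: the equation for $\Phi$.

By Proposition \ref{prop_Phi}, $\Phi$ is continuous on $[0,\infty)\times\mathbb{R}$, and for $t>0$ the identities
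\begin{equation}\label{eqPhi}
\partial_\sigma\Phi=-M,\qquad \partial_\sigma^2\Phi=2\pi e^{2\sigma}\rho(t,e^\sigma),\qquad \partial_t\Phi=2\pi\rho(t,e^\sigma)^m-J
\end{equation}
hold pointwise. By Corollary \ref{cor_J}, with $c_0:=2^{-k-2}(3-\alpha)W'(1)>0$,
\begin{equation}\label{Jlower}
J(t,\sigma)\ge c_0e^{-k\lambda}\Big(\frac12M(t,\sigma)-k\Phi(t,\lambda)\Big),\quad\forall\sigma\ge0,\ \lambda\in\mathbb{R}.
\end{equation}

{\bf STEP 2}: the barrier.

Let $p:=2+\frac{1}{m-1}$, so that $m(p-2)=p-1$, and put
\begin{equation}
C_m:=\frac{2\pi}{p}\Big(\frac{e^2p(p-1)}{2\pi}\Big)^m,\qquad L_0:=\max\Big\{e,\Big(\frac{2C_m}{c_0}\Big)^{1/(2m-k)}\Big\},\qquad \lambda:=\ln L.
\end{equation}
Since $2m>k$ by {\bf (A3)}, we have
\begin{equation}\label{lambda}
\lambda\ge1,\qquad e^{\lambda-1}\ge R_{\ini},\qquad C_me^{-2m\lambda}\le\frac12c_0e^{-k\lambda}.
\end{equation}
Fix $\epsilon>0$. We claim that
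\begin{equation}\label{claim}
\Phi(t,\sigma)<\Psi(t,\sigma):=(\lambda-\sigma)^p+\epsilon e^{kc_0t},\quad\forall t\ge0,\ \lambda-1\le\sigma\le\lambda.
\end{equation}
This implies the theorem: taking $\sigma=\lambda$ and letting $\epsilon\to0$ gives $\Phi(t,\lambda)=0$, which means that $\rho(t,\cdot)$ vanishes outside $\{|\bx|\le L\}$.

At $t=0$ the claim holds, because $\Phi(0,\sigma)=0$ for $\sigma\ge\lambda-1$. Suppose that it fails later. Then there is a first time $t_0>0$ at which $\Phi(t_0,\sigma_0)=\Psi(t_0,\sigma_0)$ for some $\sigma_0\in[\lambda-1,\lambda]$, and $\Phi\le\Psi$ on $[0,t_0]\times[\lambda-1,\lambda]$.

The maximum point $\sigma_0$ of $(\Phi-\Psi)(t_0,\cdot)$ is not an endpoint. Indeed,
\begin{equation}
\partial_\sigma(\Phi-\Psi)=p(\lambda-\sigma)^{p-1}-M.
\end{equation}
At $\sigma=\lambda-1$ this equals $p-M>0$, which rules out $\sigma_0=\lambda-1$. If $\sigma_0=\lambda$, then $\Phi(t_0,\lambda)=\Psi(t_0,\lambda)>0$, hence $M(t_0,\lambda)>0$. The derivative is then negative at $\lambda$, which rules out this case too.

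{\bf STEP 3}: contradiction at the touching point.

Write $\ell:=\lambda-\sigma_0\in(0,1)$ and $\delta:=\epsilon e^{kc_0t_0}$. Since $\sigma_0$ is an interior maximum, \eqref{eqPhi} gives, at $(t_0,\sigma_0)$,
\begin{equation}
M=p\,\ell^{p-1},\qquad 2\pi e^{2\sigma_0}\rho(t_0,e^{\sigma_0})\le p(p-1)\ell^{p-2}.
\end{equation}
Using $\sigma_0\ge\lambda-1$ and $m(p-2)=p-1$, we bound the diffusion term by
\begin{equation}
2\pi\rho(t_0,e^{\sigma_0})^m\le 2\pi\Big(\frac{e^2p(p-1)}{2\pi}\Big)^me^{-2m\lambda}\ell^{p-1}=C_me^{-2m\lambda}M.
\end{equation}
For the attraction term we use \eqref{Jlower}, together with $\sigma_0\ge0$ and $\Phi(t_0,\lambda)\le\Psi(t_0,\lambda)=\delta$. In view of \eqref{lambda}, at $(t_0,\sigma_0)$ we obtain
\begin{equation}
\partial_t\Phi\le\Big(C_me^{-2m\lambda}-\frac12c_0e^{-k\lambda}\Big)M+kc_0e^{-k\lambda}\delta<kc_0\delta=\partial_t\Psi.
\end{equation}
But $\Phi\le\Psi$ up to time $t_0$, with equality at $(t_0,\sigma_0)$, so $\partial_t\Phi\ge\partial_t\Psi$ there. This contradiction proves \eqref{claim}.
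\end{proof}

\subsection{A quantitative ERC property}

For $r>s>0$, let $\bx=(r,0)^T$ and $\by=(s\cos\theta,s\sin\theta)^T$. Following \cite{S2D}, we measure the attraction between the circles of radii $r$ and $s$ by
\begin{equation}\label{F}
F_\sigma(r,s):=\int_{-\pi}^{\pi}\big(\nabla\phi_\sigma(\bx)-\nabla\phi_\sigma(\by)\big)\cdot\nabla W(\bx-\by)\rd{\theta}.
\end{equation}
By Newton's theorem, $\phi_\sigma$ agrees up to constants with the test function in \cite[Theorem 2.2]{S2D}, the logarithmic potential of a circle. That theorem gives $F_\sigma\ge0$ when both radii are sufficiently large compared with $e^\sigma$. We need the following stronger statement.

\begin{theorem}\label{thm_erc}
Assume {\bf (A1)}. If $r>e^\sigma\ge1$, $0<s<r$ and $s\ne e^\sigma$, then
\begin{equation}
F_\sigma(r,s)\ge2\pi c_0\,r^{-k},\qquad c_0=2^{-k-2}(3-\alpha)W'(1).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor_J}
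Under {\bf (A1)} and {\bf (A2)}, every solution satisfies \eqref{Jlower} for all $t\ge0$.
\end{corollary}

\subsection{Evolution of the truncated log-moments}

The identities \eqref{eqPhi} come from testing \eqref{eq0} with $\phi_\sigma$, whose Laplacian is the uniform measure of mass $2\pi$ on the circle $|\bx|=e^\sigma$. The next proposition justifies this for weak solutions.

\begin{proposition}\label{prop_Phi}
Assume {\bf (A1)}, {\bf (A2)} and {\bf (A4)}. Then $\Phi$ is finite and continuous on $[0,\infty)\times\mathbb{R}$. For $t>0$ it is $C^1$ in $t$ and $C^2$ in $\sigma$, and it satisfies \eqref{eqPhi}.
\end{proposition}

\section{Proof of Theorem \ref{thm_erc}: the attraction between circles}

\begin{proof}[Proof of Theorem \ref{thm_erc}]
Let $d_\theta:=|\bx-\by|$, so that
\begin{equation}\label{dtheta}
d_\theta^2=r^2+s^2-2rs\cos\theta,\qquad \partial_\theta d_\theta=\frac{rs\sin\theta}{d_\theta},\qquad \nabla W(\bx-\by)=\frac{W'(d_\theta)}{d_\theta}(\bx-\by).
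\end{equation}
On the far half of the circle we have $1\le r\le d_\theta\le2r$, so \eqref{Wlower} gives
\begin{equation}\label{far}
\frac{W'(d_\theta)}{d_\theta}\ge W'(1)(2r)^{-k},\quad \frac\pi2\le|\theta|\le\pi.
\end{equation}
Recall that $\nabla\phi_\sigma(\bx)=\bx/r^2$, since $r>e^\sigma$.

{\bf Case 1}: $s<e^\sigma$. Here $\nabla\phi_\sigma(\by)=0$, and
\begin{equation}
F_\sigma(r,s)=\int_{-\pi}^\pi\frac{W'(d_\theta)}{d_\theta}\Big(1-\frac sr\cos\theta\Big)\rd{\theta}.
\end{equation}
The last factor is positive, and it is at least $1$ on the far half. By \eqref{far} and $3-\alpha<2$, we get $F_\sigma\ge\pi W'(1)(2r)^{-k}\ge2\pi c_0r^{-k}$.

{\bf Case 2}: $s>e^\sigma$. Here $\nabla\phi_\sigma(\by)=\by/s^2$, and by \eqref{dtheta},
\begin{equation}
\Big(\frac{\bx}{r^2}-\frac{\by}{s^2}\Big)\cdot(\bx-\by)=2-\frac{r^2+s^2}{rs}\cos\theta=2\sin^2\theta-\frac{d_\theta^2}{rs}\cos\theta.
\end{equation}
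Since $d_\theta\ge r-s>0$, the function $\theta\mapsto d_\theta W'(d_\theta)$ is Lipschitz. Integration by parts gives
\begin{equation}
-\frac1{rs}\int_{-\pi}^\pi d_\theta W'(d_\theta)\cos\theta\rd{\theta}=\int_{-\pi}^\pi\Big(W''(d_\theta)+\frac{W'(d_\theta)}{d_\theta}\Big)\sin^2\theta\rd{\theta}.
\end{equation}
Therefore
\begin{equation}\label{identity}
F_\sigma(r,s)=\int_{-\pi}^\pi\Big(W''(d_\theta)+3\frac{W'(d_\theta)}{d_\theta}\Big)\sin^2\theta\rd{\theta}.
\end{equation}
By \eqref{A1}, the bracket is at least $(3-\alpha)W'(d_\theta)/d_\theta>0$. Keeping only the far half, over which $\sin^2\theta$ has integral $\pi/2$, we get from \eqref{far} that
\begin{equation*}
F_\sigma(r,s)\ge\frac\pi2(3-\alpha)W'(1)(2r)^{-k}=2\pi c_0r^{-k}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_J}]
We omit $t$. For $f\in L^1\cap L^\infty$ and any $a>0$, splitting the integral at $|\bx-\by|=a$ bounds $\int|f(\by)|\,|\bx-\by|^{-1}\rd{\by}$ by $2\pi a\|f\|_{L^\infty}+a^{-1}\|f\|_{L^1}$. Optimizing in $a$ and using {\bf (A2)},
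\begin{equation}\label{drift}
\big\||\nabla W|*|f|\big\|_{L^\infty}\le C\|f\|_{L^1}^{1/2}\|f\|_{L^\infty}^{1/2}.
\end{equation}
Hence the integral $J=\iint\nabla\phi_\sigma(\bx)\cdot\nabla W(\bx-\by)\rho(\bx)\rho(\by)\rd{\bx}\rd{\by}$ converges absolutely. Exchanging $\bx$ and $\by$ in the region $|\bx|<|\by|$ gives
\begin{equation}
J=\iint_{|\bx|>|\by|}\big(\nabla\phi_\sigma(\bx)-\nabla\phi_\sigma(\by)\big)\cdot\nabla W(\bx-\by)\rho(\bx)\rho(\by)\rd{\bx}\rd{\by}.
\end{equation}
The integrand vanishes a.e. outside $D:=\{(\bx,\by):|\bx|>|\by|,\ |\bx|>e^\sigma\}$. Since $\rho$ is radial, we may average over the angle of $\by$. Theorem \ref{thm_erc} then gives
\begin{equation}
J=\iint_D\frac{F_\sigma(|\bx|,|\by|)}{2\pi}\rho(\bx)\rho(\by)\rd{\bx}\rd{\by}\ge c_0\iint_D|\bx|^{-k}\rho(\bx)\rho(\by)\rd{\bx}\rd{\by}.
\end{equation}
Now $\ln|\bx|\le\lambda+\phi_\lambda(\bx)$, and so
\begin{equation}
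|\bx|^{-k}\ge e^{-k\lambda}e^{-k\phi_\lambda(\bx)}\ge e^{-k\lambda}\big(1-k\phi_\lambda(\bx)\big).
\end{equation}
With respect to $\rho(\bx)\rho(\by)\rd{\bx}\rd{\by}$, the set $D$ has measure $M(1-M)+\frac12M^2\ge\frac12M$, where $M=M(t,\sigma)$, and the integral of $\phi_\lambda(\bx)$ over $D$ is at most $\Phi(t,\lambda)$. This proves \eqref{Jlower}.
\end{proof}

\section{Proof of Proposition \ref{prop_Phi}: the equation for $\Phi$}

We use the following local regularity result. It is the case of a bounded drift in \cite[Theorem A]{HZ}; see also \cite{KZ}.

\begin{lemma}\label{lem_cont}
Let $I$ be an open interval, $B$ a disk, $m>1$ and $\bb\in L^\infty(I\times B;\mathbb{R}^2)$. Let $v\in C(I;L^1(B))$ be non-negative and bounded, with $v^m\in L^2(I;H^1(B))$. If $\partial_tv=\Delta(v^m)+\nabla\cdot(\bb v)$ weakly, then $v$ is locally H\"older continuous in $I\times B$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_Phi}]
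Applying \eqref{drift} to $\rho(t,\cdot)-\rho(t',\cdot)$ shows that $\bu\in C([0,\infty);L^\infty)$. By Lemma \ref{lem_cont}, $\rho$ is continuous for $t>0$. Moreover $\rho\bu\in C([0,\infty);L^1)$, so
\begin{equation}
J(t,\sigma)=-\int_{|\bx|>e^\sigma}\frac{\bx}{|\bx|^2}\cdot\bu\,\rho\rd{\bx}
\end{equation}
is continuous on $[0,\infty)\times\mathbb{R}$.

For $\psi\in C_c^\infty(\mathbb{R}^2)$, the weak form of \eqref{eq0} reads
\begin{equation}\label{weak}
\int\psi\,\rho(t,\cdot)\rd{\bx}=\int\psi\,\rho_{\ini}\rd{\bx}+\int_0^t\!\!\int\big(\rho^m\Delta\psi+\rho\,\bu\cdot\nabla\psi\big)\rd{\bx}\rd{\tau}.
\end{equation}
This extends to every smooth $\psi\ge0$ with $\nabla\psi$ and $\Delta\psi$ bounded. To see this, apply it to $\chi(\bx/n)\psi(\bx)$, where $\chi$ is a smooth radially-decreasing cutoff equal to $1$ near the origin. Since $\psi$ grows at most linearly, these functions have gradients and Laplacians bounded uniformly in $n$. We can thus let $n\to\infty$, by monotone convergence on the left and dominated convergence on the right. Both sides of the limit are finite.

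Take $\psi=\int\zeta(\sigma)\phi_\sigma\rd{\sigma}$ with $0\le\zeta\in C_c^\infty(\mathbb{R})$. Then $\psi=g(\ln|\bx|)$ with $g''=\zeta$, and $\psi$ vanishes near the origin. So $\psi$ is smooth, $\nabla\psi$ is bounded, and $\Delta\psi=|\bx|^{-2}\zeta(\ln|\bx|)$. In polar coordinates, \eqref{weak} becomes
\begin{equation}\label{zeta}
\int\zeta(\sigma)\Phi(t,\sigma)\rd{\sigma}=\int\zeta(\sigma)\Big[\Phi(0,\sigma)+\int_0^t\big(2\pi\rho(\tau,e^\sigma)^m-J(\tau,\sigma)\big)\rd{\tau}\Big]\rd{\sigma}.
\end{equation}
In particular, $\Phi(t,\sigma)$ is finite for some $\sigma$. Since $|\phi_\sigma-\phi_{\sigma'}|\le|\sigma-\sigma'|$, it is finite for all $\sigma$ and 1-Lipschitz in $\sigma$. The bracket in \eqref{zeta} is continuous in $(t,\sigma)\in[0,\infty)\times\mathbb{R}$ by dominated convergence. As $\zeta$ is arbitrary, the bracket equals $\Phi(t,\sigma)$ everywhere. This gives the continuity of $\Phi$ and the formula for $\partial_t\Phi$. The formulas for $\partial_\sigma\Phi$ and $\partial_\sigma^2\Phi$ follow from
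\begin{equation*}
\Phi(t,\sigma)=\int_\sigma^\infty M(t,\sigma')\rd{\sigma'},\qquad M(t,\sigma)=2\pi\int_\sigma^\infty e^{2\sigma'}\rho(t,e^{\sigma'})\rd{\sigma'}.\qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bed} J. Bedrossian, Global minimizers for free energies of subcritical aggregation equations with degenerate diffusion, \emph{Appl. Math. Lett.} 24 (2011), 1927--1932.

\bibitem{BHV} F. Bernis, J. Hulshof and J. L. V\'azquez, A very singular solution for the dual porous medium equation and the asymptotic behaviour of general solutions, \emph{J. Reine Angew. Math.} 435 (1993), 1--31.

\bibitem{CCY} J. A. Carrillo, K. Craig and Y. Yao, Aggregation-diffusion equations: dynamics, asymptotics, and singular limits, arXiv:1810.03634.

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics, \emph{Invent. Math.} 218 (2019), 889--977.

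\bibitem{DYY} M. G. Delgadino, X. Yan and Y. Yao, Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations, \emph{Comm. Pure Appl. Math.} 75 (2022), 3--59.

\bibitem{Deng} Y. Deng, Sharp quantitative convergence of compactly supported aggregation-diffusion, arXiv:2610.29000.

\bibitem{HZ} S. Hwang and Y. P. Zhang, Continuity results for degenerate diffusion equations with $L^p_tL^q_x$ drifts, \emph{Nonlinear Anal.} 211 (2021), 112413; arXiv:1906.04961.

\bibitem{KY} I. Kim and Y. Yao, The Patlak-Keller-Segel model and its variations: properties of solutions via maximum principle, \emph{SIAM J. Math. Anal.} 44 (2012), 568--602.

\bibitem{KZ} I. Kim and Y. P. Zhang, Regularity properties of degenerate diffusion equations with drifts, \emph{SIAM J. Math. Anal.} 50 (2018), 4371--4406.

\bibitem{KM} Y. J. Kim and R. J. McCann, Sharp decay rates for the fastest conservative diffusions, \emph{C. R. Math. Acad. Sci. Paris} 341 (2005), 157--162.

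\bibitem{Pie} M. Pierre, Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure, \emph{Nonlinear Anal.} 6 (1982), 175--187.

\bibitem{S1D} R. Shu, Equilibration of aggregation-diffusion equations with weak interaction forces, arXiv:2003.04230.

\bibitem{S2D} R. Shu, Tightness of radially-symmetric solutions to 2D aggregation-diffusion equations with weak interaction forces, arXiv:2006.01955.

\end{thebibliography}

\end{document}
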